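# Many Point Particles in Equilibrium in the Static Einstein Universe

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact static solutions describing $n$ point particles in the Einstein universe are constructed without any symmetry assumption. The masses are small and their ratios are prescribed. The metric is close to Schwarzschild near each particle and close to the Einstein universe elsewhere. It is proved that *i*) for a fluid of constant density and $n\ge3$, such solutions exist if and only if each mass is less than the sum of the others, *ii*) for a compressible fluid of bounded density whose sound speed avoids a discrete set, they exist for every $n\ge1$ and all mass ratios, *iii*) the particles reduce the volume of the universe by an amount which, to first order, depends only on their total mass.

## 1. Introduction

Kenmoku, Otsuki and Sakai [1] found the exact field of a point particle in a static Einstein universe filled with a fluid of constant density. Their solution is spherically symmetric, and the particle has an equal twin at the antipode. Vaidya's solution [2], for another fluid, has a naked singularity at the antipode [3]. It was matched to vacuum and Einstein regions in [4], again with spherical symmetry.

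For several masses in a closed universe there are vacuoles in dust, which exert no force outside themselves [5], linearized potentials [6], and initial data [7]. Recently static *vacuum* solutions with $\Lambda>0$ and several black holes were found numerically [8] and then constructed rigorously [9, 10, 11]. These are axisymmetric, and the small holes of [9, 11] cluster near a maximum of the lapse of de Sitter or Schwarzschild–de Sitter space. To our knowledge, no exact solution is known with three or more particles interacting through the fluid of an Einstein universe.

In this paper we construct such solutions for any number of particles and determine exactly which mass ratios occur in the model of [1]. We also show that the antipodal twin is an effect of incompressibility.

Our gluing scheme follows [9, 11] in outline. In particular, Riemannian signature with fixed surface gravities and the divergence gauge are used as in [11]. The reduction to critical points of an action is a standard method [12]. Three features require new arguments. The pressure diverges at the particles, the background has zero modes when the density is constant, and we assume neither symmetry nor nondegeneracy of the equilibrium.

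Sec. 2 sets up the equations and the boundary condition. Sec. 3 treats the weak field and derives the necessary condition on the masses. Sec. 4 states and proves the existence theorem, and Sec. 5 gives its consequences and limits.

## 2. Einstein Equations and Equation of State

We set $G=c=1$ and take the radius of the universe as the unit of length. Let $g_0$ be the round metric on $S^3\subset\mathbb R^4$. For a static metric $ds^2=-N^2dt^2+g$ we describe the fluid by one function $F$:

$$8\pi\rho+\Lambda=-\tfrac12F'(N),\qquad 8\pi p-\Lambda=\frac{F(N)}{2N}.\tag{1}$$

The conservation law $dp=-(\rho+p)\,dN/N$ then holds identically. We assume that $F$ is smooth on $[0,\infty)$, so that the density stays bounded as $N\to0$, and that

$$F(1)=-2,\qquad F'(1)=-6,\qquad F''(1)=4\sigma .$$

The first two conditions say that $N=1$, $g=g_0$ is a solution, and $\sigma=d\rho/dp$ there. We consider two cases.

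**(I)** $\sigma=0$. This includes the model of [1], where $F=4-6N$, $\Lambda=4\pi\rho_0=1$, $\rho=\rho_0$ and $p=\rho_0(N^{-1}-1)$.

**(II)** $\sigma>0$, and $\omega=\sqrt{4+\sigma}$ is not an integer.

In terms of the Riemannian metric $\mathbf g=N^2d\tau^2+g$ and its Einstein tensor, the field equations are

$$\mathcal E(\mathbf g):=\mathrm{Ein}(\mathbf g)-\frac{F(N)}{2N}\,g-\frac12F'(N)N^2d\tau^2=0 .\tag{2}$$

A tensor is called *static* if it is invariant under translations and reflection of $\tau$. Integrals are taken per unit $\tau$, with measure $N\,dv_g$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the $L^2$ product and norm. Eq. (2) comes from the action

$$S(\mathbf g)=\int\big(NR_{\mathbf g}+F(N)\big)\,dv_g,\qquad dS(k)=-\langle\mathcal E(\mathbf g),k\rangle .\tag{3}$$

Its traces give

$$\Delta_gN=\tfrac34F(N)-\tfrac14NF'(N).\tag{4}$$

The boundary condition is the following. Fix $m_1,\dots,m_n>0$. A *family with masses* $M_i=\epsilon m_i$ is a sequence of solutions, with $\epsilon\to0$, for which there are distinct points $x_i\in S^3$ such that

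*i*) $g\to g_0$ in $C^0$ and $(N-1)/\epsilon\to\phi$ in $C^1$ on compact subsets of $S^3\setminus\{x_i\}$;

*ii*) $\phi+m_i/\chi_i$ is bounded near $x_i$, where $\chi_i$ is the distance to $x_i$.

## 3. Weak Field Approximation

Let $\mathbf g_0=d\tau^2+g_0$, and let $\Delta$ be the Laplacian of $g_0$. For functions $w,\phi$ put $\psi=2w+\phi$. The linearization of Eq. (2) at $\mathbf g_0$ is

$$D\mathcal E\,(4wg_0+2\phi\,d\tau^2)=\big[4(\Delta+3)w-2\sigma\phi\big]d\tau^2-\nabla^2\psi+(\Delta\psi+2\psi)g_0 .\tag{5}$$

The terms containing $\psi$ cancel when $\psi=\alpha\cdot x$ with $\alpha\in\mathbb R^4$.

For any family, the limit of Eq. (4) and condition *ii*) give

$$(\Delta+3+\sigma)\phi=4\pi\sum_i m_i\delta_{x_i}.\tag{6}$$

Put $P=\sum_im_ix_i\in\mathbb R^4$.

**Proposition 1.** *In case (I) every family has $P=0$. Hence $n=1$ is impossible, $n=2$ requires equal antipodal masses, and $n\ge3$ requires*

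$$m_i<\sum_{j\ne i}m_j\quad\text{for every } i.\tag{7}$$

*Proof.* The coordinates $x^A$, $A=1,\dots,4$, satisfy $(\Delta+3)x^A=0$. Pairing them with Eq. (6) gives $P=0$. Thus $m_i=|\sum_{j\ne i}m_jx_j|\le\sum_{j\ne i}m_j$. Equality forces all the other points to equal $-x_i$, which for distinct points means $n=2$. ∎

The condition $P=0$ is an integral constraint of the kind studied in [13]. It also occurs in Hintz's gluing at de Sitter infinity [14].

We define

$$\Gamma(\chi)=\frac{(\pi-\chi)\cos2\chi}{\pi\sin\chi}\quad\text{in (I)},\qquad \Gamma(\chi)=\frac{\sin\omega(\pi-\chi)}{\sin\omega\pi\,\sin\chi}\quad\text{in (II)},$$

and $w=\frac12\sum_im_i\Gamma(\chi_i)$. In case (I), $-\Gamma(\chi)-\Gamma(\pi-\chi)=-\cos2\chi/\sin\chi$ is the potential of [1]. From $\Delta(f/\sin\chi)=(f''+f)/\sin\chi$ we obtain

$$(\Delta+3+\sigma)w=-2\pi\sum_im_i\delta_{x_i}+\frac4\pi P\cdot x .\tag{8}$$

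Here and below, all terms containing $P$, $\alpha$ or an index $A$ are omitted in case (II). Near $x_i$,

$$w=\frac{m_i}{2\chi_i}+w_i+O(\chi_i),\qquad w_i=\frac12\sum_{j\ne i}m_j\Gamma(\chi_{ij})+\text{const},\tag{9}$$

where $\chi_{ij}$ is the distance from $x_i$ to $x_j$.

Let $\mathcal C$ be the set of configurations of $n$ distinct points, subject to $P=0$ in case (I). If Eq. (7) holds, $\mathcal C$ is nonempty: take the edge directions of a convex plane polygon with sides $m_i$. The function

$$E=\sum_{i<j}m_im_j\Gamma(\chi_{ij})$$

is bounded below and tends to $+\infty$ at collisions. Its sublevel sets in $\mathcal C$ are therefore compact, and it attains its minimum.

## 4. Exact Solution

Near $x_i$ we use stereographic coordinates $y$, with $r_i=|y|=2\tan(\chi_i/2)$, $g_0=\Omega^4dy^2$ and $\Omega=(1+r_i^2/4)^{-1/2}$. The Schwarzschild metric of mass $M_i=\epsilon m_i$ is

$$\mathbf g_i=\frac{v_i^2}{u_i^2}d\tau^2+u_i^4g_0,\qquad u_i=\Omega^{-1}\Big(1+\frac{M_i}{2r_i}\Big),\quad v_i=\Omega^{-1}\Big(1-\frac{M_i}{2r_i}\Big).$$

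**Theorem.** *Let $m_1,\dots,m_n>0$ be arbitrary in case (II). In case (I) let $n\ge3$ and assume Eq. (7). For every sufficiently small $\epsilon>0$ there are points $x_i(\epsilon)$, a bounded vector $\alpha(\epsilon)$, and a smooth solution of Eq. (2) with $N>0$ on $S^3\setminus\bigcup_i\{r_i\le M_i/2\}$, with the following properties.*

(a) *For $M_i/2<r_i\le r_0$, with $r_0$ fixed, $|\mathbf g-\mathbf g_i|_{\mathbf g_i}\le C(\epsilon+r_i^2)$.*

(b) *At any fixed distance from the particles, in $C^1$,*
$$N=1+\epsilon(-2w+\alpha\cdot x)+O(\epsilon^{3/2}),\qquad g=(1+4\epsilon w)g_0+O(\epsilon^{3/2}).$$

(c) *The spatial volume is $2\pi^2-\dfrac{12\pi}{3+\sigma}\sum_iM_i+O(\epsilon^{3/2})$.*

(d) *As $\epsilon\to0$, the configuration approaches the set of minima of $E$ on $\mathcal C$.*

By (b) and (d), a subsequence is a family in the sense of Sec. 2. With Proposition 1, this shows that Eq. (7) is necessary and sufficient in case (I). The rest of this section is the proof.

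### 4.1 Approximate metric

Let $\xi=(x_1,\dots,x_n,\alpha)$ range over a compact set on which the points are distinct. We do not yet require $P=0$. Fix $r_0$ so that the balls $r_i\le4r_0$ are disjoint. Let $r$ equal $r_i$ on these balls and be comparable to 1 elsewhere.

Let $\theta_i$ be a fixed cutoff function of $r_i/M_i$, with values in $[0,1]$, equal to 1 for $r_i\le M_i$ and to 0 for $r_i\ge2M_i$. With $\theta=\sum\theta_i$, set

$$\mathbf g_\xi=\frac{v^2}{u^2}d\tau^2+u^4g_0,\qquad
\begin{aligned}u&=\textstyle\sum\theta_iu_i+(1-\theta)(1+\epsilon w),\\ v&=\textstyle\sum\theta_iv_i+(1-\theta)(1-\epsilon w+\epsilon\,\alpha\cdot x).\end{aligned}$$

If $\tau$ has period $8\pi M_i$, then $\mathbf g_\xi$ extends smoothly across the sphere $r_i=M_i/2$, called the *bolt*, with local topology $\mathbb R^2\times S^2$. Regularity at a bolt always refers to this extension. No common period is needed, because all tensors are static.

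Unless stated otherwise, norms, $\nabla$, $\delta=-\mathrm{div}$ and its adjoint $\delta^*$ refer to $\mathbf g_\xi$. In $O(\cdot)$ estimates of smooth tensors, each derivative costs a factor $1/r$. For $r_i\ge M_i$, Eq. (9) gives

$$\mathbf g_\xi=\mathbf g_0+O(\epsilon/r),\qquad \mathbf g_\xi=\mathbf g_i+(g_0-dy^2)+O(\epsilon)\quad(r_i\le4r_0).\tag{10}$$

We shall differentiate with respect to the positions. Let $V_{ij}$, $j=1,2,3$, be a vector field supported in $r_i<4r_0$ which on $r_i\le3r_0$ is a Killing field of $g_0$ of the form $\partial_{y_j}+O(r_i^2)$. Near a given configuration we pull everything back by the time-one flow of $\sum c_{ij}V_{ij}$, and use the $c_{ij}$ as coordinates.

These maps are isometries near the particles, so the pulled-back $\mathbf g_i$ and the singular part of $w$ do not depend on $\xi$. All remaining ingredients are smooth in $\xi$, uniformly in $\epsilon$. The estimates of Lemmas 1 and 2 therefore also hold for their $\xi$-derivatives. In these coordinates

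$$\partial_{c_{ij}}\mathbf g_\xi=\mathcal L_{V_{ij}}g_0+O(\epsilon).\tag{11}$$

Put $b_A=(1-\theta)x^Ad\tau^2$.

**Lemma 1.** $\big|\mathcal E(\mathbf g_\xi)-\frac{16}{\pi}\epsilon\sum_AP_Ab_A\big|\le C\epsilon^2r^{-3}N^{-1}$.

*Proof.* For $r_i\le M_i$ only the fluid terms remain, and they are at most $C/N$. For $M_i\le r_i\le2M_i$ the metric differs from $\mathbf g_i$ by $O(\epsilon)$, so its Einstein tensor is $O(\epsilon^{-1})$.

Elsewhere we expand in $(U,V)=(u-1,v-1)$. By Eqs. (5) and (8), the linear term is $\frac{16}\pi\epsilon(P\cdot x)d\tau^2$. The remainder is at least quadratic, hence $O(\epsilon^2)$ away from the particles.

Near $x_i$, replace $g_0$ by $dy^2$, replace $(U,V)$ by $(M_i/2r,-M_i/2r)$, and drop the fluid terms. The remainder then vanishes, because Schwarzschild solves the vacuum equations and its first-order part solves the linearized ones. These replacements change the remainder by $O(\epsilon^2r^{-2})$, $O(\epsilon^2r^{-3})$ and $O(\epsilon^2r^{-2})$ respectively. ∎

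**Lemma 2.** *There are constants $C_\epsilon$ and $c$, independent of $\xi$, such that*

$$S(\mathbf g_\xi)=C_\epsilon+16\pi\epsilon^2\big(E-\alpha\cdot P+c|P|^2\big)+O(\epsilon^3|\log\epsilon|).$$

*Proof.* We have $NR_{\mathbf g}=NR_g-2\Delta_gN$, and the last term integrates to $8\pi\sum M_i$. The rest of the action is

$$\int\big[-8v\Delta u+6uv+u^6F(v/u)\big]dv_{g_0}.$$

Taylor expansion gives

$$6uv+u^6F(v/u)=4-24UV+2\sigma(V-U)^2+O(\epsilon^3r^{-3}).$$

On $r_i\le2M_i$ only the term $-8v\Delta u$ contributes more than $O(\epsilon^3)$. There

$$u=u_i+(1-\theta_i)\big(\epsilon w_i+O(\epsilon^2)\big),\qquad \Delta u_i=O(1),\qquad v=1-\frac{M_i}{2r_i}+O(\epsilon).$$

Green's formula in flat space gives $\int(1-M_i/2r_i)\Delta(1-\theta_i)\,d^3y=-2\pi M_i$. This region therefore contributes $16\pi\epsilon^2m_iw_i+O(\epsilon^3)$. By Eq. (9), the sum over $i$ is $16\pi\epsilon^2E$ plus a constant.

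In the remaining region either $\sigma=0$ or $V=-U$. Up to a constant and $O(\epsilon^3|\log\epsilon|)$, its contribution is

$$-8\int\Delta U-8\int V(\Delta+3+\sigma)U .$$

The first integral is a flux, equal to $2\pi\sum M_i+O(\epsilon^3)$. In the second we use Eq. (8) and $\int x^Ax^B=\frac{\pi^2}2\delta^{AB}$. By rotational symmetry $\int wx$ is a constant multiple of $P$. The result is $16\pi\epsilon^2(-\alpha\cdot P+c|P|^2)+O(\epsilon^3)$. ∎

### 4.2 Function spaces

Divide space into cells: the regions $r_i\le4M_i$, dyadic shells out to $r_0$, and the rest. Let $[\,\cdot\,]$ be the $L^8$ mean over a cell, and let $r$ also denote the size of the cell. With $N$ the lapse of $\mathbf g_\xi$, define for static tensors

$$\|h\|_X=\sup_{\rm cells}r^{1/2}\big([h]+r[\nabla h]+r^2[N\nabla^2h]\big),\qquad \|f\|_Y=\sup_{\rm cells}r^{5/2}[Nf].$$

Elements of $X$ are of class $W^{1,8}$ across the bolts. Smooth tensors are dense in $X$, by mollification and averaging. The factor $N$ allows the $1/N$ singularity of the pressure. Sobolev's inequality for $h$ and $N\nabla h$, and Hölder's inequality on the $O(|\log\epsilon|)$ cells, give

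$$|h|+rN|\nabla h|\le Cr^{-1/2}\|h\|_X,\qquad |\langle f,h\rangle|\le C|\log\epsilon|\,\|f\|_Y\|h\|_X.\tag{12}$$

The operator $L=D\mathcal E+\delta^*\delta$ is elliptic. Indeed, the symbol of the linearized Einstein tensor is symmetric, and its kernel consists of the gauge directions. The symbol of $\delta^*\delta$ is definite on those directions and vanishes on their orthogonal complement. Moreover, uniformly in $\epsilon$,

$$\|h\|_X\le C\big(\|Lh\|_Y+\sup r^{1/2}|h|\big).\tag{13}$$

Away from the bolts this is the rescaled interior $L^p$ estimate [15]. Near a bolt, rescale and let $(\zeta_1,\zeta_2)$ be Cartesian coordinates on the $\mathbb R^2$ factor, so that $N$ is comparable to $|\zeta|$. Hardy's inequality in the plane holds for exponents below 2, so by duality

$$N^{-1}L^q\subset W^{-1,q}\qquad(q>2).\tag{14}$$

The interior estimate thus controls $h$ in $W^{1,8}$. The $W^{2,8}$ estimate for $\zeta_1h$ and $\zeta_2h$ then controls $N\nabla^2h$. The fluid terms of $L$ are bounded by $C|h|/N$ and are covered by the last term of Eq. (13).

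For fixed $\epsilon$, $L:X\to Y$ is a compact perturbation of a smooth, formally self-adjoint elliptic operator. The kernel and cokernel of that operator consist of the same smooth tensors, so $L$ is Fredholm of index zero.

### 4.3 Linearized equations

The functions $f_{ij}=y_j(1+M_i^2/4r_i^2)$ are harmonic for $\mathbf g_i$. Since $\mathbf g_i$ is Ricci flat, their Hessians $z_{ij}=\nabla^2f_{ij}$ with respect to $\mathbf g_i$ are trace free and divergence free, and they solve the linearized vacuum equations. They are linearly independent near the bolt, and

$$\nabla f_{ij}=\partial_{y_j}+O(\epsilon/r),\qquad z_{ij}=O(\epsilon/r^2).$$

**Lemma 3.** (1) *On the Einstein universe, the static kernel of $L$ is spanned by the $x^Ad\tau^2$ in case (I) and is zero in case (II).*

(2) *On the Schwarzschild space $(\mathbb R^2\times S^2,\mathbf g_i)$, every smooth static solution $h=O(r^{-1/2})$ of $(D\mathrm{Ein}+\delta^*\delta)h=0$ is a combination of the $z_{ij}$.*

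*Proof.* In both cases the Bianchi identity gives $\delta\delta^*\delta h=0$. Integration by parts gives $\delta^*\delta h=0$, and hence $\delta h=0$. (In (2), a decaying Killing field vanishes.) So $h$ solves the linearized field equations.

(1) Write $h=2\phi\,d\tau^2+4wg_0+h^{TT}+\mathcal L_Vg_0$, with $h^{TT}$ transverse and trace free. This part adds $\frac12(\nabla^*\nabla+2)h^{TT}$ to Eq. (5). The spatial trace gives $(\Delta+3)\psi=0$, so $\psi=\alpha\cdot x$, and then $h^{TT}=0$.

A first harmonic in $w$ can be absorbed in $V$, so we may take $\psi=0$. Then $(\Delta+3+\sigma)w=0$. The eigenvalues of $-\Delta$ are $\ell(\ell+2)$, so $w=0$ in case (II) and $w$ is a first harmonic in case (I). Thus $h$ is $\mathcal L_Vg_0$ plus a combination of the $x^Ad\tau^2$. The latter are divergence free, so $\delta h=0$ forces $\mathcal L_Vg_0=0$.

(2) This is the no-hair argument, used in axisymmetric form in [9, 11]. The linearized scalar curvature shows that $\mathrm{tr}\,h$ is harmonic, hence zero. We treat each spherical harmonic component separately, with area radius $R$ and mass $M$, and use the classical results of [16].

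For $\ell\ge2$, the passage to the Regge–Wheeler gauge is a local covariant operation, so it preserves smoothness at the bolt and decay. In this gauge a static odd perturbation vanishes. A static even one is determined, up to a constant in the angular part, by a function
$$H=c_1P_\ell^2(R/M-1)+c_2Q_\ell^2(R/M-1).$$
Boundedness at the bolt gives $c_2=0$. Decay removes $c_1$ and the constant.

For $\ell=1$, every vacuum perturbation is pure gauge apart from an added angular momentum, which time reflection excludes. The gauge vector $V$ can be chosen invariant under the reflection. Then $[\partial_\tau,V]$ is a rotational Killing field that is odd under the reflection, so it vanishes and $V$ is static.

For $\ell=0$, let $KR^2d\Omega^2$ be the angular part of $h$. Put $a=K(2M)$ and $V=\frac12(K-a)R\,\partial_R$. Then $h-a\mathbf g_i-\mathcal L_V\mathbf g_i$ is smooth and has no angular part. By Birkhoff's theorem it is a change of mass plus a multiple of $N^2d\tau^2$. Boundedness at the bolt excludes the first, and continuity there excludes the second. The $\tau\tau$ component at infinity then gives $a=0$.

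In every case, therefore, $h=\mathcal L_V\mathbf g_i$ on $R>2M$ with $V$ static. Since $h$ is trace free and divergence free, $\Delta V=0$. Also $\nabla^2V$ is a linear expression in $\mathrm{Riem}\cdot V$ and $\nabla h$. Integrating this relation inward along radial geodesics shows that $V$ is Lipschitz at the bolt, hence smooth.

Integrating outward shows that, after a rotation is subtracted, $V=O(r^{1/2})$ with the corresponding derivative bounds. Its flat Laplacian is then $O(r^{-5/2})$, so $V$ tends to a constant vector $e$. The harmonic field $V-\sum_je_j\nabla f_{ij}$ tends to zero and vanishes by the maximum principle. ∎

Put $b_{ij}=\epsilon^{-3/2}\theta_iz_{ij}$, and let $\beta$ run over the indices $ij$ and $A$. Each $b_\beta$ has $Y$-norm comparable to 1, and $|\langle h,b_\beta\rangle|\le C\|h\|_X$.

Let $\Pi$ be the $L^2$ projection of vector fields onto the orthogonal complement of the fields $(1-\theta)K$, where $K$ is a Killing field of $g_0$. By Eq. (10), $\delta^*((1-\theta)K)=O(\epsilon/r^2)$. Hence $\delta^*(1-\Pi)\delta:X\to Y$ has norm $O(\epsilon)$.

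**Lemma 4.** *For small $\epsilon$ the map*

$$(h,\nu)\mapsto\Big(D\mathcal E\,h+\delta^*\Pi\delta h-\sum\nu_\beta b_\beta,\ \ \langle h,b_\beta\rangle\Big)$$

*has an inverse bounded uniformly in $\epsilon$ and $\xi$.*

*Proof.* We may drop $\Pi$. The index is zero, so a uniform lower bound suffices. Suppose that $\epsilon\to0$ and $\|h\|_X+|\nu|=1$, while the images tend to zero. We pass to subsequences in three regions.

Away from the particles, $h$ converges to a solution of $Lh=\sum\nu_Ax^Ad\tau^2$ on the punctured sphere, with $|h|\le Cr^{-1/2}$. Such singularities are removable. Self-adjointness and Lemma 3(1) give $\nu_A=0$. The limit is orthogonal to the $x^Ad\tau^2$, so it vanishes.

At the scale $\epsilon$ around $x_i$ the fluid terms disappear. The rescaled $\epsilon^{1/2}h$ converges to a smooth $O(r^{-1/2})$ solution on Schwarzschild space with source $\sum_j\nu_{ij}\theta_iz_{ij}$. Pairing with $z_{ij}=O(r^{-2})$ produces no term at infinity, so $\nu_{ij}=0$. Lemma 3(2) and orthogonality show that this limit vanishes too.

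At any scale $\epsilon\ll r\ll1$, the rescaled $r^{1/2}h$ converges to a solution of a homogeneous constant-coefficient elliptic system on $\mathbb R^3\setminus\{0\}$, bounded by $C|y|^{-1/2}$. The singularity is removable, and the limit vanishes by Liouville's theorem.

Thus $\nu\to0$ and $\sup r^{1/2}|h|\to0$, which contradicts Eq. (13). ∎

### 4.4 Nonlinear correction

For $\mathbf g=\mathbf g_\xi+h$ and $W=\Pi\delta h$, consider

$$\mathcal E(\mathbf g)+\tfrac12\mathcal L_W\mathbf g=B:=\sum\nu_\beta b_\beta,\qquad\langle h,b_\beta\rangle=0 .\tag{15}$$

**Lemma 5.** *Eq. (15) has a locally unique solution, smooth in $\xi$. It satisfies $\|h\|_X\le C\epsilon^{3/2}$, and so do its $\xi$-derivatives. The function $\Phi(\xi)=S(\mathbf g_\xi+h)$ satisfies, in $C^2$,*

$$\frac{\Phi-C_\epsilon}{16\pi\epsilon^2}=E-\alpha\cdot P+c|P|^2+O(\epsilon^{1/2}).\tag{16}$$

*Proof.* At $h=0$, $\nu_{ij}=0$, $\nu_A=16\epsilon P_A/\pi$, Lemma 1 bounds the error in $Y$ by $C\epsilon^{3/2}$.

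Apart from the finite-rank term due to $\Pi$, the nonlinear terms have the forms $h\nabla^2h$, $\nabla h\nabla h$, $r^{-2}h^2$ and $N^{-1}h^2$. Their coefficients are bounded and depend smoothly on $h$. The term due to $\Pi$ is smaller. By Eq. (12), the second derivative of the equation is therefore bounded by $C\epsilon^{-1/2}$ on a ball of radius $c_0\epsilon^{1/2}$ in $X$.

Lemma 4 and the contraction principle give a unique solution in such a ball, with the stated bound. Differentiating Eq. (15) in $\xi$ and using Lemma 4 again gives the same bound for the derivatives.

Eq. (3) extends to $\mathbf g_\xi+X$ by density. Hence

$$\Phi-S(\mathbf g_\xi)=-\int_0^1\langle\mathcal E(\mathbf g_\xi+th),h\rangle\,dt .$$

Here $\mathcal E(\mathbf g_\xi+th)$ is the sum of a term bounded pointwise by $C\epsilon$ and a term of $Y$-norm $O(\epsilon^{3/2})$. By Eq. (12) the difference is $O(\epsilon^{5/2})$, as are its $\xi$-derivatives. Lemma 2 now gives Eq. (16). ∎

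By uniqueness, $\Phi$ does not depend on the local coordinates used for the positions. Also $|h|+r[\nabla h]\le C\epsilon$, so the $L^2$ products of $\mathbf g$ and $\mathbf g_\xi$ agree up to a relative error $O(\epsilon)$.

### 4.5 Balance of forces

**Lemma 6.** *For small $\epsilon$, if $\xi$ is a critical point of $\Phi$, then $\mathcal E(\mathbf g)=0$.*

*Proof.* Write $\mathcal E=\mathcal E(\mathbf g)$.

*Step 1: the Bianchi identity.* The action is invariant under static diffeomorphisms. Hence, by density,

$$\langle\mathcal E,\mathcal L_V\mathbf g\rangle_{\mathbf g}=0\tag{17}$$

for all smooth static vector fields $V$. Inserting Eq. (15) gives a divergence-form elliptic system for $W$, with continuous leading coefficients and bounded $B$.

Near a bolt $W$ and $N\nabla W$ lie in $L^8$, so $W\in W^{1,q}$ for some $q>1$. The lower-order terms involve $W\nabla h\in L^4$, $W\nabla h\nabla h\in L^{8/3}$ and $\nabla h\nabla W\in N^{-1}L^4$. By Eq. (14) they contribute sources in $W^{-1,2}$. Elliptic regularity [15] gives $W\in W^{1,2}$.

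We may now take $V=W$ in Eq. (17). The two terms on the left of Eq. (15) are then orthogonal, so

$$\|\mathcal E\|+\|\mathcal L_W\mathbf g\|\le C\|B\|.\tag{18}$$

*Step 2: a Korn inequality.* Put $\|W\|_H=\|\nabla W\|+\|W/r\|$. Let $a(r)=1-M_i/2r$. Near $x_i$ the radial measure is comparable to $a\,r^2dr$, and $\int_{M_i/2}^ra\le ra(r)$. Integration by parts therefore gives the uniform Hardy inequality
$$\|W/r\|\le C(\|\nabla W\|+\|W\|).$$

By Lemma 1 and Ricci flatness near the bolts, $|\mathrm{Ric}(\mathbf g_\xi)|\le C(1+\epsilon r^{-2})$. The identity

$$2\|\delta^*W\|^2=\|\nabla W\|^2+\|\delta W\|^2-\int\mathrm{Ric}(W,W)$$

then gives $\|W\|_H\le C(\|\delta^*W\|+\|W\|)$.

For fields with $\Pi W=W$ the last term can be dropped. Otherwise there is a sequence with $\epsilon\to0$, $\|W\|_H=1$ and $\delta^*W\to0$. The bound on $W/r$ prevents $L^2$ concentration at the particles. A subsequence then converges in $L^2$ to a nonzero Killing field of $g_0$ that is orthogonal to all Killing fields, which is impossible.

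Hölder's and Sobolev's inequalities on the cells give $\|\mathcal L_Wh\|\le C\epsilon\|W\|_H$. With Eq. (18) we conclude that

$$\|W\|_H\le C\|B\|.\tag{19}$$

*Step 3: test tensors.* Let $\eta_i$ be a cutoff equal to 1 for $r_i\le r_0$ and to 0 for $r_i\ge2r_0$. Put $t_{ij}=\epsilon^{-1/2}\eta_iz_{ij}$ and $t_A=b_A$. By Eq. (10),
$$\delta(\eta_iz_{ij})=O\big((\epsilon+r^2)\epsilon r^{-3}\big),\qquad \delta b_A=O(\epsilon r^{-2}).$$
Therefore

$$\|t_\beta\|\le C,\qquad\|r\,\delta t_\beta\|\le C\epsilon^{1/2}.\tag{20}$$

We claim that at a critical point

$$|\langle\mathcal E,t_\beta\rangle|\le C\epsilon^{1/2}\|B\|.\tag{21}$$

In $L^2$ we have $\partial_{\alpha_A}\mathbf g=2\epsilon t_A+O(\epsilon^{3/2})$. So $\partial_{\alpha_A}\Phi=0$ and Eq. (18) give Eq. (21) for $t_A$.

Similarly, Eq. (11) and $\partial_{c_{ij}}\Phi=0$ give
$$|\langle\mathcal E,\mathcal L_{V_{ij}}g_0\rangle|\le C\epsilon\|B\|.$$
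Consider the smooth static vector field

$$\tilde V=\eta_i\nabla f_{ij}+(1-\theta_i)(V_{ij}-\eta_i\partial_{y_j}),$$

where the gradient is that of $\mathbf g_i$. For $r_i\le M_i$ it equals $\nabla f_{ij}$. For $M_i\le r_i\le r_0$ it equals both $\nabla f_{ij}+O(r^2)$ and $V_{ij}+O(\epsilon/r)$. Beyond $r_0$ it is $V_{ij}+O(\epsilon)$. Eq. (10) then gives

$$\mathcal L_{\tilde V}\mathbf g_\xi=2\eta_iz_{ij}+\mathcal L_{V_{ij}}g_0+O(\epsilon/r).$$

The last term is $O(\epsilon)$ in $L^2$, and $\|\mathcal L_{\tilde V}h\|\le C\epsilon^{3/2}|\log\epsilon|^{1/2}$. Eq. (17) with $V=\tilde V$ now gives $|\langle\mathcal E,\eta_iz_{ij}\rangle|\le C\epsilon\|B\|$. This is Eq. (21) for $t_{ij}$.

*Step 4: conclusion.* Pair Eq. (15) with $t_\beta$ and integrate the gauge term by parts. Eqs. (19)–(21) give

$$|\langle B,t_\beta\rangle|\le C\epsilon^{1/2}\|B\|.$$

The tensors $\epsilon b_{ij}$ and $b_A$ are bounded in $L^2$. Their matrix of products with the $t_\beta$ tends to a block diagonal, positive definite matrix. Hence
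$$\|B\|\le C\max_\beta|\langle B,t_\beta\rangle|\le C\epsilon^{1/2}\|B\|.$$
Thus $B=0$, and $\mathcal E=0$ by Eq. (18). ∎

### 4.6 Positions of the particles

It remains to find a critical point of $\Phi$. Let $\mathcal K\subset\mathcal C$ be the compact set on which $E\le\min E+1$.

In case (II), Eq. (16) shows that the minimum of $\Phi$ on $\mathcal K$ is attained at an interior point.

In case (I), the image of $dP$ is $\sum_ix_i^\perp$. This is all of $\mathbb R^4$, because three distinct points of $S^3$ cannot lie on one line through the origin. A neighborhood of $\mathcal K$ is therefore parametrized by $(q,P)$ with $q\in\mathcal C$.

For the limit function in Eq. (16), the equations $\partial_\alpha=\partial_P=0$ have the solution $P=0$, $\alpha=\partial_PE$. The Hessian in $(\alpha,P)$ has the block form
$$\begin{pmatrix}0&-I\\-I&*\end{pmatrix}$$
and is invertible. Take the range of $\alpha$ large enough to contain these values. The implicit function theorem then solves $\partial_\alpha\Phi=\partial_P\Phi=0$ for $(\alpha,P)$ as $C^1$ functions of $q\in\mathcal K$.

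Along this solution the left side of Eq. (16) is $E(q)+O(\epsilon^{1/2})$. It has an interior minimum in $\mathcal K$, and this is a critical point of $\Phi$.

In both cases Lemma 6 gives a solution of Eq. (2), and (d) holds. The solution is smooth off the bolts by elliptic regularity for Eq. (15). Properties (a) and (b) follow from Eq. (10) and Lemma 5.

Finally, the volume is
$$\int u^6\,dv_{g_0}+O(\epsilon^{3/2})=2\pi^2+6\epsilon\int w+O(\epsilon^{3/2}).$$
Eq. (8) gives $(3+\sigma)\int w=-2\pi\sum m_i$, which proves (c). ∎

## 5. Discussions

The spherical solution of [1] has been extended to any number of particles. We add five remarks.

(a) For constant density, the antipodal pair of [1] is the degenerate case of a closed polygon whose sides are the masses. For three particles, $P=0$ alone fixes the limiting configuration up to isometry. The particles lie on a great circle, with
$$\cos\chi_{12}=\frac{m_3^2-m_1^2-m_2^2}{2m_1m_2}$$
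and cyclic permutations. In case (II) there is no constraint, and a single particle needs no twin.

(b) The shortening of the equator found in [1] has a counterpart for all our solutions. For constant density and radius $a$, the volume decreases to first order by $4\pi Ga^2\sum M_i$, wherever the particles lie.

(c) There are exact static lattice universes with $5,8,16,24,120$ and $600$ equal masses at the vertices of the regular polytopes. Indeed, $\Phi$ is invariant under $O(4)$ and under permutations of equal masses. The symmetry group of a regular polytope fixes no nonzero tangent vector in $\xi$-space at its vertex configuration with $\alpha=0$. That point is therefore critical, and Lemma 6 applies.

(d) For constant density, $p=\rho_0(N^{-1}-1)$ as in [1], so the pressure diverges on the spheres $N=0$. We have shown that $\mathbf g$ is Hölder continuous there, and these spheres are not regular horizons.

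If instead $F=Nf(N^2)$ with $f$ smooth, the fluid term in Eq. (2) is
$$-\tfrac12f(N^2)\,\mathbf g-f'(N^2)\,(N^2d\tau)^2,$$
which is smooth at the bolts. Elliptic regularity then makes $\mathbf g$ smooth there, and the particles are black holes with surface gravities $1/4M_i$. An example is
$$f(s)=-2s+\tfrac12(3+\sigma)(s-1)^2 .$$
It satisfies the null energy condition, although for $\Lambda>0$ its density is negative near the horizons.

(e) The theorem concerns small masses and is not a formula in closed form. It does not cover fluids whose density diverges as $N\to0$. Nor does it cover the resonant sound speeds $dp/d\rho=1/5,\,1/12,\dots$, the first of which is the known stability threshold for inhomogeneous modes [17]. We make no claim of uniqueness or stability.
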